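\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, mathrsfs}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[left=25mm,right=25mm,top=38mm,bottom=34mm]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\spa}{\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bOm}{\mathbf{\Omega}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\ip}{[\tfrac{1}{p}]}

\newtheorem{theo}[subsection]{Theorem}
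\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{nota}[subsection]{Notation}
\newtheorem{cons}[subsection]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Reductions of Hecke orbits in equal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calG$ be a $p$-divisible group over $\overline{\F}_p[[t]]$. We prove that the $p$-divisible groups which are geometrically isogenous to $\calG$ and have a prescribed geometric generic fibre have only finitely many special fibres. As a consequence, for a $g$-dimensional abelian variety with good reduction over a local field of characteristic $p$, the reduction of the Hecke orbit gives rise to finitely many $p$-divisible groups if and only if the $p$-rank of the abelian variety is at least $g-1$. For ordinary abelian varieties with supersingular reduction, finiteness was proved by Bhatnagar. Our argument uses no Galois action and applies to $F$-crystals with arbitrary slopes.
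\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraic closure of $\F_p$ and let $\Omega$ be an algebraically closed field of characteristic $p$, endowed with a nontrivial real valuation $v$ with valuation ring $\calO$ and residue field $k$. The main example is an algebraic closure of $\F_p((t))$. If $\calG$ is a $p$-divisible group over $\calO$, the schematic closure of a finite subgroup scheme $\calH\subseteq\calG_\Omega$ is a finite locally free subgroup $\overline{\calH}\subseteq\calG$, and the quotients $\calG/\overline{\calH}$ are the $p$-divisible groups \textit{isogenous} to $\calG$. Their special fibres lie in the isogeny class of $\calG_k$, which usually contains continuous families of pairwise non-isomorphic groups. The \textit{finiteness problem for reductions of Hecke orbits} asks when only finitely many of them are reached. It was introduced in mixed characteristic by Kisin--Lam--Shankar--Srinivasan \cite{KLSS} and taken up in equal characteristic by Bhatnagar \cite{Bha26}. In this article we solve it in equal characteristic. The main statement is the following.

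\begin{theo}[Theorem \ref{BT:t}]\label{intro-BT:t}
Let $\calG$ be a $p$-divisible group over $\calO$ and let $X$ be a $p$-divisible group over $\Omega$. As $\calG'$ runs through the $p$-divisible groups isogenous to $\calG$ with $\calG'_\Omega\simeq X$, the special fibres $\calG'_k$ fall into finitely many isomorphism classes. In particular, the groups $\calG/\overline{\calH}$ with $\calH$ étale have finitely many special fibres.
\end{theo}

There is no assumption on the generic or on the special Newton polygon. In contrast with characteristic $0$, an isogeny may change the geometric generic fibre. This turns out to be the only obstruction to finiteness for the entire isogeny class.

\begin{theo}[Theorem \ref{criterion:t}]\label{intro-criterion:t}
The $p$-divisible groups isogenous to $\calG$ have finitely many special fibres up to isomorphism if and only if the local-local part of $\calG_\Omega$, or its dual, has dimension at most $1$.
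\end{theo}

We deduce Theorem \ref{intro-BT:t} from the same statement for $F$-crystals over $\calO$ with arbitrary slopes (Theorem \ref{main:t}). Let us state the consequence for abelian varieties. If $K$ is a local field of characteristic $p$ and $Y$ is an abelian variety over $\overline{K}$, we write $\mathrm{red}(Y)$ for the abelian part of its semi-stable reduction, which is an abelian variety over $k$.

\begin{theo}[Theorem \ref{abelian:t}]\label{intro-abelian:t}
Let $Y$ be an abelian variety over $\overline{K}$ of dimension $g$ and $p$-rank $f$.
\begin{itemize}
\item[(i)] If $f\geq g-1$, the groups $\mathrm{red}(Y')[p^\infty]$ with $Y'$ isogenous to $Y$ fall into finitely many isomorphism classes. If $Y$ has good reduction, the converse holds.
\item[(ii)] For any $f$, finiteness holds when $Y'$ runs through the targets of the separable isogenies with source $Y$.
\end{itemize}
\end{theo}

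The earlier results rely on ramification. Over a $p$-adic field, finiteness is proved in \cite{KLSS} for abelian varieties with supersingular reduction and for $p$-divisible groups with semisimple Galois representation. Over a local field of characteristic $p$, it is proved in \cite{Bha26} for ordinary abelian varieties $Y$ such that $\mathrm{red}(Y)$ is supersingular, as a consequence of a generalisation of Igusa's theorem. In both articles one shows that, possibly after an unramified twist, inertia has finite index in the image of Galois, so that all the reductions are defined over a single finite field. For a general special fibre this index is infinite, and a $p$-divisible group over $\calO$ need not come from a discretely valued field in the first place. As far as we know, in equal characteristic the problem was open beyond the cases treated in \cite{Bha26}.

\spa

We argue differently. An infinite sequence of isogenous crystals defines one crystal over an ultrapower of $\calO$, which is a valuation ring of infinite rank, and we have to show that its closed fibre is defined over $k$. We move from the generic point to the closed point. The crystal is constant up to isogeny except across finitely many specialisations of rank one. At each of these it is described by a limit of rescaled extension classes, and the difficulty is to show that this limit is defined over the completion of $\Omega$. For this we prove, by induction, that the extension classes are values of $p$-adic analytic functions of finitely many variables, up to scalars. We call such sequences \textit{tame}, and we use the following compactness property.

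\begin{prop}[Proposition \ref{tame:p}]
In a $p$-adic Banach space, a bounded tame sequence converges along the given ultrafilter.
\end{prop}

The proof of this proposition is the Noetherianity argument that underlies the theory of $p$-adic subanalytic sets of Denef--van den Dries \cite{DvdD88}. The extension classes come from de Jong's reverse slope filtration \cite{deJ98} and from the classification of vector bundles on the Fargues--Fontaine curve \cite{Ked05, FF18}. Our normal forms, with their contracting action, are a Banach space version of the charts $\mathcal{M}_b$ of Fargues--Scholze \cite[\S V.3]{FS21}. The relation between these charts and generic and special Newton polygons is studied in \cite{GIZ23}.

\subsection*{Overview of the paper}
In \S\ref{sec:tame} we define tame sequences and prove their compactness property. In \S\ref{sec:normal} we construct normal forms for Frobenius matrices (Propositions \ref{reverse:p} and \ref{slice:p}) and we control them under large Frobenius twists. Section \ref{sec:descent} gives a criterion for a field of definition to pass from the generic fibre of a crystal to its special fibre (Proposition \ref{descent:p}). In \S\ref{sec:main} we prove the finiteness theorem for crystals (Theorem \ref{main:t}) and we derive the results stated above.

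\section{Tame sequences}\label{sec:tame}

We fix for the whole article a non-principal ultrafilter $\calU$ on $\N$. A property holds for \textit{almost all} $i$ if it holds on a set belonging to $\calU$. Sequences are indexed by $i$ and only need to be defined for almost all $i$. Limits and boundedness are understood along $\calU$. In this section we single out a class of sequences in Banach spaces which is stable under rescaling and under analytic maps, and for which boundedness implies convergence.

\spa

Let $E$ be a finite extension of $\Q_p$. Every $E$-Banach space is isomorphic to a space $c_0(I,E)$ of families tending to zero \cite[\S 1]{Ser62}. Together with the open mapping theorem, this shows that a continuous surjection of $E$-Banach spaces has a continuous linear section. For a Banach space $Z$, we write $Z\langle X_1,\dots,X_d\rangle$ for the space of power series whose coefficients lie in $Z$ and tend to zero.

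\begin{defi}
A sequence $(x_i)$ in $Z$ is \textit{tame} if there exist $d\geq0$, a series $\Phi\in Z\langle X_1,\dots,X_d\rangle$, points $z_i\in\calO_E^d$, and scalars $c_i\in E$ such that $x_i=c_i\Phi(z_i)$ for almost all $i$.
\end{defi}

\begin{lemm}\label{linear:l}
Tame sequences are stable under continuous linear maps, under multiplication by arbitrary sequences of scalars, and under sums. In particular, a sequence in a finite product of Banach spaces is tame if and only if its components are tame, and a sequence contained in a finite-dimensional subspace is tame.
\end{lemm}
\begin{proof}
Only sums need an argument. Given $c_i\Phi(z_i)$ and $c'_i\Phi'(z'_i)$, we may assume by symmetry that $c'_i=y_ic_i$ with $y_i\in\calO_E$ for almost all $i$. The sum is then $c_i$ times the value of $\Phi(X)+Y\Phi'(X')$ at $(z_i,z'_i,y_i)$.
\end{proof}

\begin{prop}\label{tame:p}
A bounded tame sequence $(x_i)$ can be written as $x_i=\Phi(z_i)$, with $\Phi\in Z\langle X_1,\dots,X_d\rangle$ and $z_i\in\calO_E^d$. In particular, it converges in $Z$.
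\end{prop}
\begin{proof}
We may assume $Z=c_0(I,E)$. Write $x_i=c_i\Psi(z_i)$, where $\Psi=(\Psi_\alpha)_{\alpha\in I}$ is a family tending to zero in a Tate algebra $T$ over $E$. The ring $T$ is Noetherian and its ideals are closed \cite[\S 5.2]{BGR84}. Thus the ideal generated by all the $\Psi_\alpha$ is generated by finitely many of them, say $\Psi_{\alpha_1},\dots,\Psi_{\alpha_l}$, and by the open mapping theorem we can write
$$\Psi_\alpha=\sum_{j=1}^l\Psi_{\alpha_j}\Xi_{j,\alpha},\qquad \|\Xi_{j,\alpha}\|\leq C\|\Psi_\alpha\|,$$
with $C$ independent of $\alpha$. Each family $\Xi_j\coloneqq(\Xi_{j,\alpha})_\alpha$ tends to zero, hence it is a restricted power series with coefficients in $Z$, and $\Psi=\sum_j\Psi_{\alpha_j}\Xi_j$.

\spa

After renumbering, we have $\Psi_{\alpha_j}(z_i)=y_{i,j}\Psi_{\alpha_1}(z_i)$ with $y_{i,j}\in\calO_E$, for all $j$ and almost all $i$. The scalar $c_i\Psi_{\alpha_1}(z_i)$ is a coordinate of $x_i$, so it is bounded. We write it as $p^{-a}y_{i,0}$ with $a$ fixed and $y_{i,0}\in\calO_E$. Then
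$$x_i=p^{-a}y_{i,0}\sum_{j=1}^l y_{i,j}\,\Xi_j(z_i),$$
which has the required form. The convergence follows from the compactness of $\calO_E$.
\end{proof}

\begin{coro}\label{analytic:c}
Let $(x_i)$ be a tame sequence in $Z$ with limit $x$, and let $f$ be an analytic map from a neighbourhood of $x$ to an $E$-Banach space. Then $(f(x_i))$ is tame.
\end{coro}
\begin{proof}
Write $x_i=\Phi(z_i)$ as in Proposition \ref{tame:p} and let $z$ be the limit of $(z_i)$. For $a$ large, $f(\Phi(z+p^aX))$ is a restricted power series, and $z_i\in z+p^a\calO_E^d$ for almost all $i$.
\end{proof}

\section{Normal forms of Frobenius matrices}\label{sec:normal}

In this section we assume that $\Omega$ is complete. After recalling the period rings that we need, we put Frobenius matrices in a triangular normal form. We do so for the matrix of a crystal in Proposition \ref{reverse:p}, and for a tame perturbation of a diagonal matrix in Proposition \ref{slice:p}. Lemmas \ref{shift:l} and \ref{comparison:l} provide the uniform estimates under Frobenius twists.

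\begin{nota}\label{crystal:n}
We fix a rank $h\geq1$ and we set $m\coloneqq h!$, $q\coloneqq p^m$, and $E\coloneqq W(\F_q)\ip$. We write $\varphi$ for the Witt vector Frobenius and $\sigma\coloneqq\varphi^m$. For invertible matrices $P$ and $\gamma$ we set
$$P^\gamma\coloneqq\gamma^{-1}P\sigma(\gamma).$$
A \textit{crystal} over a perfect ring $R$ is a matrix $A\in\Mat_h(W(R))\cap\GL_h(W(R)\ip)$. Two crystals $A,A'$ are \textit{isomorphic} (resp.\ \textit{isogenous}) if $A'=\gamma^{-1}A\varphi(\gamma)$ for some $\gamma$ in $\GL_h(W(R))$ (resp.\ in $\GL_h(W(R)\ip)$). For $R$ local, these are the usual notions for $F$-crystals of rank $h$. We write
$$\tilde A\coloneqq A\varphi(A)\cdots\varphi^{m-1}(A)$$
for the matrix of the $m$-th iterate of the Frobenius. By our choice of $m$, its slopes at every point are integers.
\end{nota}

\subsection{}\label{rings:s}
Let $K$ be a perfect field with a real valuation $v$. For $f=\sum_{n\gg-\infty}[a_n]p^n\in W(K)\ip$ and $r\geq0$, we put
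$$v_r(f)\coloneqq\inf_{a_n\neq0}\,(n+rv(a_n)).$$
We refer to the $a_n$ as the \textit{coefficients} of $f$. Thus $v_0$ is the $p$-adic valuation. The $v_r$ are ultrametric, and they satisfy $v_r(ff')\geq v_r(f)+v_r(f')$ and $v_r(\varphi(f))=v_{pr}(f)$. We say that $f$ is \textit{overconvergent} if $v_r(f)>-\infty$ for some $r>0$. For a matrix, $v_r$ denotes the minimum over the entries.

\spa

Take now $K=\Omega$. For $r>0$, let $\calR_r$ be the ring of those $f$ with $n+rv(a_n)\to\infty$. It is an $E$-Banach algebra for the norm $\|f\|\coloneqq p^{-\min(v_0(f),v_r(f))}$. Let $B$ be the subring of $W(\Omega)\ip$ of elements with bounded coefficients. For $0<r\leq r'$, let $B_{[r,r']}$ be the completion of $B$ with respect to $\min(v_r,v_{r'})$. It contains $\calR_{r'}$, and $\sigma$ induces isomorphisms $\calR_{qr}\simeq\calR_r$ and $B_{[qr,qr']}\simeq B_{[r,r']}$. For a nonzero element $f$ of $B_{[r,r']}$ (resp.\ of $\calR_{r'}$), the function $\rho\mapsto v_\rho(f)$ is continuous and concave on $[r,r']$ (resp.\ on $[0,r']$). We use two further properties, for which we refer to \cite[\S\S 5.1--5.2]{KL15}.
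\begin{itemize}
\item[(B1)] Elements of $B_{[r,r']}$ and $B_{[r',r'']}$ which agree in $B_{[r',r']}$ glue to a unique element of $B_{[r,r'']}$.
\item[(B2)] An element $f\in\bigcap_{0<\rho\leq r}B_{[\rho,r]}$ such that $v_\rho(f)$ is bounded below on $(0,r]$ lies in $\calR_r$.
\end{itemize}

\subsection{}\label{bundles:s}
A matrix $P\in\GL_h(B_{[1,1]})$ is a gluing datum for a vector bundle $\calE(P)$ on the Fargues--Fontaine curve attached to $(\Omega,E)$ or, equivalently, for a $\sigma$-module over the extended Robba ring \cite[\S 6]{KL15}. One has $\calE(P)\simeq\calE(P')$ if and only if $P'=P^\gamma$ for some $\gamma\in\GL_h(B_{[1,q]})$. By \cite[Thm. 4.5.7]{Ked05} and \cite[Thm. 8.2.10]{FF18}, every vector bundle comes from a $\sigma$-isocrystal over $k$, which is unique up to isomorphism. We call the slopes of this isocrystal the \textit{slopes} of $\calE(P)$. They do not change under extension of $\Omega$, and their sum is additive in exact sequences.

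\spa

For $d\in\Z$, the cohomology of the line bundle $\calE(p^d)=\calO(-d)$ is computed by the continuous $E$-linear map
$$L_d\colon B_{[1,q]}\to B_{[1,1]},\qquad x\mapsto x-p^d\sigma(x).$$
This map is surjective for $d\leq0$, and the kernel of $L_0$ is $E$ (see \cite[Prop. II.2.5]{FS21} and its proof). For positive $d$ we need the following description.

\begin{lemm}\label{complement:l}
For $d>0$, the map $L_d$ is injective and there exists a closed $E$-subspace $S_d\subseteq\calR_1$ such that
$$B_{[1,1]}=L_d(B_{[1,q]})\oplus S_d\qquad\text{and}\qquad\calR_1=L_d(\calR_q)\oplus S_d.$$
\end{lemm}
\begin{proof}
We first show that $v_1(L_d(x))=\min(v_1(x),d+v_q(x))$. By density we may assume $0\neq x\in B$, so that $r\mapsto v_r(x)$ is concave and piecewise affine on $(0,\infty)$. If the formula fails, then by continuity $v_r(L_d(x))>v_r(x)$ for all $r$ close to $1$, whence $v_r(x)=d+v_{qr}(x)$ for such $r$. Let $n(r)$ be the constant term of the affine piece at $r$, defined outside the break points. We obtain $n(r)=d+n(qr)$ for general $r$ close to $1$. This is impossible, since $n(r)$ is non-decreasing by concavity. It follows that $L_d$ is injective with closed image.

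\spa

Next, every element of $B_{[1,1]}$ is a convergent sum of monomials $y=[a]p^n$. If $v(a)\geq0$, then $y=L_d(x)$, where $x=\sum_{j\geq0}p^{dj}\sigma^j(y)$ satisfies $v_r(x)\geq v_1(y)$ for $r\in[1,q]$. If $v(a)<0$, then $v_0(y)\geq v_1(y)$. Summing separately the monomials of the two kinds, we see that $\calR_1$ surjects onto the Banach space $\mathrm{coker}(L_d)$. We define $S_d$ as the image of a continuous linear section. This gives the first decomposition.

\spa

For the second one, we have to check that $x\in B_{[1,q]}$ lies in $\calR_q$ whenever $f\coloneqq L_d(x)$ lies in $\calR_1$. By (B1), the relation $x=f+p^d\sigma(x)$ extends $x$ to $[q^{-j},q]$ for every $j$. It also gives $v_r(x)\geq\min(v_r(f),v_{qr}(x))$ for $r\leq1$. Hence $v_r(x)$ is bounded below and we conclude by (B2).
\end{proof}

\begin{defi}
We fix once and for all the spaces $S_d$. A \textit{type} is a matrix $b=\mathrm{diag}(p^{\lambda_1},\dots,p^{\lambda_h})$ with integers $\lambda_1\leq\dots\leq\lambda_h$. We order types lexicographically by $(\lambda_1,\dots,\lambda_h)$. Given $b$, the \textit{degree} of the $(j,l)$-entry of a matrix is $\lambda_j-\lambda_l$, and a matrix $N$ is \textit{$b$-positive} if its entries of degree $\leq0$ vanish. Such a matrix is nilpotent, and we write
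$$U_b(N)\coloneqq(1+N)b.$$
We denote by $S_b\subseteq\Mat_h(\calR_1)$ the Banach space of $b$-positive matrices whose entries of degree $d>0$ lie in $S_d$.
\end{defi}

The map $N\mapsto bNb^{-1}$ multiplies the entries of degree $d$ by $p^d$. The space $S_b$ is stable under conjugation by the centraliser $J_b$ of $b$ in $\GL_h(E)$. For a perfect ring $R$ and a $b$-positive matrix $N$ over $W(R)\ip$, the product
\begin{equation}\label{u:eq}
u(N)\coloneqq(1+N)(1+b\sigma(N)b^{-1})(1+b^2\sigma^2(N)b^{-2})\cdots
\end{equation}
converges $p$-adically and satisfies $U_b(N)^{u(N)}=b$. If the entries of $N$ lie in $W(R)$, then $u(N)\in\GL_h(W(R))$. In general $u(N)$ is not overconvergent, even when $N$ is.

\begin{prop}\label{reverse:p}
Let $A$ be a crystal over $\calO$. After replacing $A$ by $\sigma^{-a}(A)$ for a suitable $a\geq0$, there exist a type $b$ and matrices $N\in S_b$ and $g\in\GL_h(\calR_q)$ such that $\tilde A^g=U_b(N)$.
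\end{prop}
\begin{proof}
A $\sigma$-module over the field $\bigcup_r\calR_r$ has a reverse slope filtration: the slopes over $W(\Omega)\ip$ of the successive quotients are strictly decreasing, and each quotient comes from an isoclinic $\sigma$-isocrystal over $k$ (\cite[\S 5]{deJ98}, \cite[\S 5.4]{Ked05}). Since the slopes of $\tilde A$ are integers, this means that $\tilde A^g=U_b(N)$ for some type $b$, some $g\in\GL_h(\bigcup_r\calR_r)$, and some $b$-positive $N$. After applying $\sigma^{-a}$ we have $g\in\GL_h(\calR_q)$ and $N\in\Mat_h(\calR_1)$.

\spa

If $x\in\Mat_h(\calR_q)$ is concentrated in degree $d>0$, replacing $g$ by $g(1+x)$ does not affect the entries of $N$ of degree $<d$ and it subtracts $L_d(x)$ from those of degree $d$. By Lemma \ref{complement:l} and induction on $d$, we can arrange that $N\in S_b$.
\end{proof}

\begin{prop}\label{slice:p}
Let $(P_i)$ be a tame sequence in $\Mat_h(B_{[1,1]})$ which converges to a type $b$. There exist $g_i\in\GL_h(B_{[1,q]})$ converging to $1$ and a tame sequence $(N_i)$ in $S_b$ converging to $0$ such that $P_i^{g_i}=U_b(N_i)$ for almost all $i$.
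\end{prop}
\begin{proof}
Consider the analytic map
$$\Theta(x,N)\coloneqq(1+x)(1+N)\,b\,\sigma(1+x)^{-1}b^{-1}$$
from a neighbourhood of $0$ in $\Mat_h(B_{[1,q]})\times S_b$ to $\Mat_h(B_{[1,1]})$. On the entries of degree $d$, its differential at $0$ is $(x,N)\mapsto L_d(x)+N$. By \S\ref{bundles:s} and Lemma \ref{complement:l} the differential is surjective, so it has a continuous linear section. By the inverse function theorem for analytic maps of Banach spaces \cite[\S 5]{Bou67}, $\Theta$ has an analytic section near $1$ which sends $1$ to $0$. Let $(x_i,N_i)$ be the value of this section at $P_ib^{-1}$ and let $g_i\coloneqq1+x_i$. The sequence $(N_i)$ is tame by Lemma \ref{linear:l} and Corollary \ref{analytic:c}.
\end{proof}

\begin{lemm}\label{jump:l}
Let $0\neq N\in S_b$ and suppose that $\calE(U_b(N))\simeq\calE(b')$ for a type $b'$. Then $\det(b')=\det(b)$ and $b'>b$.
\end{lemm}
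\begin{proof}
The first assertion is the additivity of the sum of the slopes. Write $\calE\coloneqq\calE(U_b(N))$ and let $a$ be the multiplicity of the smallest exponent $\lambda_1$ of $b$. There is an exact sequence
$$0\to\calE'\to\calE\to\calE(p^{\lambda_1})^{\oplus a}\to0,$$
where $\calE'$ is an iterated extension of line bundles $\calE(p^\lambda)$ with $\lambda>\lambda_1$. The space $\Hom(\calE(p^\mu),\calE(p^\lambda))=\ker(L_{\lambda-\mu})$ vanishes for $\mu<\lambda$ and is $E$ for $\mu=\lambda$. Hence all the exponents of $b'$ are at least $\lambda_1$, and $\lambda_1$ occurs at most $a$ times. If it occurs fewer than $a$ times, then $b'>b$. Otherwise, the corresponding summand of $\calE$ maps isomorphically onto $\calE(p^{\lambda_1})^{\oplus a}$. In this case the sequence splits, $\calE'$ is isomorphic to the sum of the remaining summands, and we repeat the argument with $\calE'$.

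\spa

We find that either $b'>b$, or the whole filtration splits. In the second case, $U_b(N)^{1+x}=b$ for some $b$-positive $x\in\Mat_h(B_{[1,q]})$. Let $d$ be the smallest degree in which $x$ or $N$ has a nonzero entry. In degree $d$ we have $N=L_d(x)$, so both $x$ and $N$ vanish in that degree by Lemma \ref{complement:l}. This is a contradiction.
\end{proof}

The next lemma says that twisting by $\sigma^{-s}$ has the same effect on normal forms as conjugating by $b^s$.

\begin{lemm}\label{shift:l}
For $N\in S_b$ and $s\geq0$, there exists $w\in\GL_h(\calR_q)$ such that
$$\sigma^{-s}(U_b(N))^w=U_b(b^sNb^{-s})\qquad\text{and}\qquad w\,u(b^sNb^{-s})=\sigma^{-s}(u(N)).$$
If $\|N\|\leq1$, then $v_r(w^{\pm1})\geq0$ for all $r\in[0,q]$.
\end{lemm}
\begin{proof}
Write $U\coloneqq U_b(N)$ and $\Pi\coloneqq\sigma^{-s}(U)\cdots\sigma^{-1}(U)$, so that $\sigma^{-s}(U)^\Pi=U$. We take
$$w\coloneqq\Pi\,b^{-s}=\prod_{j=0}^{s-1}\left(1+b^j\sigma^{j-s}(N)b^{-j}\right),$$
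where $j$ increases from left to right. The first identity follows from $U^{b^{-s}}=U_b(b^sNb^{-s})$ and the second one from \eqref{u:eq}. If $\|N\|\leq1$, then $v_r(N)\geq0$ on $[0,1]$. Thus each factor of $w$ is unipotent and has $v_r\geq0$ on $[0,q]$.
\end{proof}

\begin{lemm}\label{comparison:l}
Let $P,Q\in\GL_h(\calR_1)$ and $c\geq0$ be such that $v_1(P^{\pm1})\geq-c$ and $v_1(Q^{\pm1})\geq-c$. Let $\rho=q^{-s}$ with $s\geq0$, and let $\gamma\in\GL_h(B_{[\rho,q\rho]})$ satisfy $P^\gamma=Q$ over $B_{[\rho,\rho]}$. Then $\gamma$ extends to an element of $\GL_h(B_{[\rho,q]})$ with $P^\gamma=Q$ over $B_{[\rho,1]}$, and
$$v_r(\gamma^{\pm1})\geq v_\rho(\gamma^{\pm1})-4c\qquad\text{for all }r\in[\rho,q].$$
If $\gamma\in\GL_h(\calR_q)$, the same estimate holds with $\rho=0$.
\end{lemm}
\begin{proof}
By (B1), the relation $\gamma=\sigma^{-1}(P^{-1}\gamma Q)$ extends $\gamma$ and its inverse successively to $[\rho,q^2\rho],\dots,[\rho,q]$. It also gives $v_q(\gamma)\geq v_1(\gamma)-2c$. By concavity, the slopes of $r\mapsto v_r(\gamma)$ on $[\rho,1]$ are at least $-2c/(q-1)\geq-2c$. Hence $v_r(\gamma)\geq v_\rho(\gamma)-2c$ on $[\rho,1]$, and $v_q(\gamma)\geq v_\rho(\gamma)-4c$. The estimate on $[1,q]$ follows by concavity again. For $\gamma^{-1}$ we exchange $P$ and $Q$. For the last assertion we let $s$ tend to infinity.
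\end{proof}

\section{Descent of special fibres}\label{sec:descent}

Let $K_0\subseteq K$ be algebraically closed fields of characteristic $p$. We say that a crystal over $K$ is \textit{defined over} $K_0$ if it is isomorphic to a crystal with entries in $W(K_0)$. Over a valuation ring, a field of definition of the generic fibre gives in general no information on the special fibre. The aim of this section is Proposition \ref{descent:p}, which describes two situations where it does. We use the following facts.
\begin{itemize}
\item[(C1)] A morphism over $K$ between $\varphi$-isocrystals, or $\sigma$-isocrystals, over $K_0$ is already defined over $K_0$. This follows from the Dieudonné--Manin classification.
\item[(C2)] For every crystal $A$ over $K$ there exists $\nu$ such that every matrix in $\Mat_h(W(K))$ congruent to $A$ modulo $p^\nu$ is a crystal isomorphic to $A$ \cite[Main Thm. A]{Vas06}.
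\end{itemize}

\begin{lemm}\label{definition:l}
Let $\kappa_0\subseteq\kappa$ be algebraically closed fields and let $\theta_1,\theta_2\colon\kappa\to\kappa'$ be embeddings in an algebraically closed field which agree on $\kappa_0$ and induce an injection $\kappa\otimes_{\kappa_0}\kappa\hookrightarrow\kappa'$. If $A$ is a crystal over $\kappa$ with $\theta_1(A)\simeq\theta_2(A)$, then $A$ is defined over $\kappa_0$.
\end{lemm}
\begin{proof}
Choose $\nu$ as in (C2) and a finitely generated $\kappa_0$-subalgebra $R\subseteq\kappa$ such that the reduction of $A$ modulo $p^\nu$ has entries in $W_\nu(R)$. For a geometric point $z$ of the integral $\kappa$-scheme $\Spec(\kappa\otimes_{\kappa_0}R)$, let $A_z$ be the specialisation of this matrix at $z$. By Chevalley's theorem, the set of points where the equation $A\varphi(\gamma)=\gamma A_z$ has a solution in $\GL_h(W_\nu)$ is constructible. By assumption it contains the generic point. Since the $\kappa_0$-points of $\Spec(R)$ are dense in $\Spec(\kappa\otimes_{\kappa_0}R)$, it contains one of them, say $z$. Any lift of $A_z$ to $W(\kappa_0)$ is isomorphic over $\kappa$ to a matrix congruent to $A$ modulo $p^\nu$, hence to $A$.
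\end{proof}

In the next two statements, $V$ is a valuation ring of $K$ and $V_0\coloneqq V\cap K_0$. Their residue fields $\kappa_0\subseteq\kappa$ are algebraically closed.

\begin{lemm}\label{amalgam:l}
There exist a valuation ring $V'$ with algebraically closed fraction field and injective local morphisms $\theta_1,\theta_2\colon V\to V'$ which agree on $V_0$ and embed $\kappa\otimes_{\kappa_0}\kappa$ in the residue field of $V'$. If $V$ has rank one and $V_0$ is not a field, $V'$ can be chosen of rank one.
\end{lemm}
\begin{proof}
The ring $R\coloneqq V\otimes_{V_0}V$ is flat over both factors. The ideal $\mathfrak{P}\subseteq R$ generated by the two maximal ideals is prime, because the quotient $\kappa\otimes_{\kappa_0}\kappa$ is a domain. By flatness, a minimal prime $\mathfrak{n}\subseteq\mathfrak{P}$ meets both factors in zero. We take for $V'$ a valuation ring with algebraically closed fraction field which dominates $(R/\mathfrak{n})_{\mathfrak{P}}$.

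\spa

For the last assertion, choose a nonzero non-unit $\varpi\in V_0$. We localise $V'$ at the radical of $\varpi V'$ and divide by $\bigcap_n\varpi^nV'$. The resulting valuation ring has rank one. As $V$ has rank one, $\theta_1$ and $\theta_2$ remain injective and local. The kernel of the map from $R$ to the new residue field is contained in $\mathfrak{P}$ and contains the two maximal ideals, so it is still $\mathfrak{P}$.
\end{proof}

\begin{prop}\label{descent:p}
Let $A$ be a crystal over $V$ whose generic fibre is defined over $K_0$. Let $\Gamma\in\GL_h(W(K)\ip)$ be such that $\tilde A^\Gamma$ has entries in $W(K_0)\ip$. Assume one of the following conditions.
\begin{itemize}
\item[(a)] The matrix $\Gamma$ lies in $\GL_h(W(V)\ip)$.
\item[(b)] The ring $V$ has rank one, $V_0$ is not a field, and $\Gamma$ and $\Gamma^{-1}$ are overconvergent.
\end{itemize}
Then the special fibre of $A$ is defined over $\kappa_0$.
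\end{prop}
\begin{proof}
Choose $e\in\GL_h(W(K))$ such that $e^{-1}A\varphi(e)$ has entries in $W(K_0)$. The matrix $e^{-1}\Gamma$ is an isomorphism between two $\sigma$-isocrystals over $K_0$, so by (C1) its entries lie in $W(K_0)\ip$. Let $V'$, $\theta_1$, and $\theta_2$ be as in Lemma \ref{amalgam:l}, with $V'$ of rank one in case (b), and let $K'$ be the fraction field of $V'$. The matrix
$$\xi\coloneqq\theta_1(e)\theta_2(e)^{-1}=\theta_1(\Gamma)\theta_2(\Gamma)^{-1}$$
lies in $\GL_h(W(K'))$ and satisfies $\varphi(\xi)=\theta_1(A)^{-1}\,\xi\,\theta_2(A)$. By Lemma \ref{definition:l}, it suffices to prove that $\xi\in\GL_h(W(V'))$. Since exchanging $\theta_1$ and $\theta_2$ inverts $\xi$, we only need to show that $\xi$ has entries in $W(V')$.

\spa

In case (a), this follows from $W(K')\cap W(V')\ip=W(V')$. In case (b), we have $v_r(\xi)>-\infty$ for some $r>0$. Choose $c$ such that $p^cA^{-1}$ has entries in $W(V)$. The equation for $\varphi(\xi)$ yields $v_{p^jr}(\xi)\geq v_r(\xi)-jc$ for all $j\geq0$. Thus the $n$-th coefficient $a_n$ of an entry of $\xi$ satisfies
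$$n+p^jr\,v(a_n)\geq v_r(\xi)-jc.$$
Dividing by $p^j$ and letting $j$ grow, we get $v(a_n)\geq0$.
\end{proof}

\section{Main theorem}\label{sec:main}

In this section we prove the finiteness theorem for crystals. We argue by contradiction, following a crystal along the prime ideals of an ultrapower of $\calO$. Proposition \ref{start:p} starts the induction and Proposition \ref{step:p} is the inductive step. At the end we return to $p$-divisible groups and abelian varieties.

\begin{theo}\label{main:t}
Let $A$ be a crystal over $\calO$. The crystals over $\calO$ which are isogenous to $A$ over $\calO$ and isomorphic to $A$ over $\Omega$ have finitely many special fibres up to isomorphism.
\end{theo}

\subsection{}\label{setup:s}
To prove the theorem we may assume that $\Omega$ is complete. We identify $k$ with the algebraic closure of $\F_p$ in $\calO$. Suppose that there is a sequence $(A_i)$ of crystals as in the statement whose special fibres are pairwise non-isomorphic. After twisting $A$ and all the $A_i$ by the same power of $\sigma$, we may assume that the conclusion of Proposition \ref{reverse:p} holds for $A$ itself. We choose $f_i\in\GL_h(W(\calO)\ip)$ and $e_i\in\GL_h(W(\Omega))$ with
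$$f_i^{-1}A_i\varphi(f_i)=A=e_i^{-1}A_i\varphi(e_i).$$
The second equality shows that $v_0(\tilde A_i^{-1})$ does not depend on $i$. Hence there is a constant $c\geq0$ such that
\begin{equation}\label{uniform:eq}
v_1(\sigma^a(\tilde A_i)^{\pm1})\geq-c\qquad\text{for all }i\in\N\text{ and }a\in\Z.
\end{equation}

\begin{cons}
Let $\bO\subseteq\bOm$ be the ultrapowers of $\calO\subseteq\Omega$ with respect to $\calU$. The field $\bOm$ is algebraically closed and $\bO$ is a valuation ring of it, which contains $\calO$ diagonally. For $\fp\in\Spec(\bO)$, the residue field $\kappa(\fp)$ is algebraically closed. A sequence in $W(\Omega)\ip$ with $v_0$ bounded below defines an element of $W(\bOm)\ip$, whose coefficients are the classes of the sequences of coefficients. This construction respects the ring operations and the Frobenius. In particular, $(A_i)$ defines a crystal $\bA$ over $\bO$.

\spa

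For a sequence of integers $t=(t_i)$ and $a=(a_i)\in\bOm$, we put
$$v^t(a)\coloneqq\lim q^{t_i}v(a_i)\in[-\infty,+\infty].$$
The sets $\fp_t\coloneqq\{v^t=+\infty\}$ and $\fq_t\coloneqq\{v^t>0\}$ are prime ideals of $\bO$, with local rings $\{v^t>-\infty\}$ and $\{v^t\geq0\}$ respectively. Thus $v^t$ induces a real valuation on $\kappa(\fp_t)$, with residue field $\kappa(\fq_t)$. If $t'_i-t_i\to+\infty$, then $\fq_t\subseteq\fp_{t'}$. We also consider the twisted diagonal embedding
$$\iota_t\colon\Omega\to\bO_{\fp_t},\qquad a\mapsto(\sigma^{-t_i}(a))_i,$$
which satisfies $v^t\circ\iota_t=v$. Every element of $k$ has a finite orbit under Frobenius, so $\iota_t$ maps $k$ onto the diagonal copy of $k$.
\end{cons}

\begin{defi}
For $\fp\in\Spec(\bO)$, let $\Omega_\fp\subseteq\kappa(\fp)$ be the fraction field of $\calO/(\fp\cap\calO)$. It is a copy of either $\Omega$ or $k$. We say that $\fp$ is \textit{good} if the fibre of $\bA$ at $\fp$ is defined over $\Omega_\fp$.
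\end{defi}

\begin{lemm}\label{residue:l}
Let $K_0\subseteq\kappa(\fp_t)$ be the algebraic closure of the compositum of $\Omega_{\fp_t}$ and $\iota_t(\Omega)$. The residue field of $K_0$ with respect to $v^t$ is $\Omega_{\fq_t}$.
\end{lemm}
\begin{proof}
If $t$ is bounded, it is constant for almost all $i$. Then $K_0$ is the diagonal copy of $\Omega$, and $\Omega_{\fq_t}=k$. Otherwise, $\fp_t\cap\calO=\fq_t\cap\calO$, so the field $L\coloneqq\Omega_{\fp_t}$ is trivially valued and maps isomorphically onto $\Omega_{\fq_t}$. Both $L$ and $\iota_t(\Omega)$ contain $k$, which is the residue field of the latter. A nonzero element of the ring they generate can be written as $\sum_jl_j\iota_t(a_j)$, with the $l_j\in L$ linearly independent over $k$. After dividing by an $\iota_t(a_j)$ of least valuation, we get a unit whose residue lies in $L$. Hence the compositum has residue field $L$. As $L$ is algebraically closed, so does $K_0$.
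\end{proof}

\begin{defi}
A \textit{model} of $(A_i)$ is a triple $(b,t,(N_i))$, where $b$ is a type, $t$ is a sequence of integers, and $(N_i)$ is a tame sequence in $S_b$ converging to $0$, subject to the following conditions.
\begin{itemize}
\item[(M1)] There exist $g_i\in\GL_h(B_{[1,q]})$, with $(g_i)$ and $(g_i^{-1})$ bounded, such that $\sigma^{t_i}(\tilde A_i)^{g_i}=U_b(N_i)$ for almost all $i$.
\item[(M2)] The prime $\fq_t$ is good.
\end{itemize}
\end{defi}

\begin{prop}\label{start:p}
The sequence $(A_i)$ has a model.
\end{prop}
\begin{proof}
Write $\tilde A^g=U_b(N)$ as in Proposition \ref{reverse:p} and put $G\coloneqq g\,u(N)$, so that $\tilde A^G=b$. The matrix $\tau_i\coloneqq G^{-1}f_i^{-1}e_iG\in\GL_h(W(\Omega)\ip)$ satisfies $b^{\tau_i}=b$, hence it lies in $J_b$. We set
$$g_i^\circ\coloneqq f_i\,g\,\tau_i\in\GL_h(\calR_q)\qquad\text{and}\qquad N_i^\circ\coloneqq\tau_i^{-1}N\tau_i\in S_b.$$
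Then $\tilde A_i^{g_i^\circ}=U_b(N_i^\circ)$ and $g_i^\circ\,u(N_i^\circ)=f_iG\tau_i=e_iG$. The entries of $N_i^\circ$ lie in the $E$-span of the entries of $N$, so $(N_i^\circ)$ is tame.

\spa

Choose $s_i\geq0$ so large that $N_i\coloneqq b^{s_i}N_i^\circ b^{-s_i}$ has norm at most $p^{-i}$, and that the first $i$ coefficients $a$ of each entry of $e_i^{\pm1}$ satisfy $q^{-s_i}v(a)\geq-p^{-i}$. Put $t_i\coloneqq-s_i$. The sequence $(N_i)$ tends to $0$ and it is tame by Lemma \ref{linear:l}. The sequence $(e_i)$ defines an element of $\GL_h(W(\bO_{\fq_t}))$. Hence the fibre of $\bA$ at $\fq_t$ is isomorphic to the image of $A$, which proves (M2).

\spa

Let $w_i$ be the matrix given by Lemma \ref{shift:l} for $(N_i^\circ,s_i)$ and let $g_i\coloneqq\sigma^{t_i}(g_i^\circ)\,w_i\in\GL_h(\calR_q)$. We have
$$\sigma^{t_i}(\tilde A_i)^{g_i}=U_b(N_i)\qquad\text{and}\qquad g_i\,u(N_i)=\sigma^{t_i}(e_iG).$$
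Since $u(N_i)$ and $e_i$ lie in $\GL_h(W(\Omega))$, we get $v_0(g_i^{\pm1})=v_0(G^{\pm1})$. By \eqref{uniform:eq} and Lemma \ref{comparison:l}, the sequences $(g_i^{\pm1})$ are bounded in $\Mat_h(B_{[1,q]})$. This proves (M1).
\end{proof}

\begin{prop}\label{step:p}
Let $(b,t,(N_i))$ be a model. Let $s_i\to+\infty$ be integers such that $N'_i\coloneqq b^{-s_i}N_ib^{s_i}$ has norm at most $1$ for almost all $i$, and put $t'_i\coloneqq t_i+s_i$.
\begin{itemize}
\item[(i)] The sequence $(N'_i)$ has a limit $N'\in S_b$, and the prime $\fq_{t'}$ is good.
\item[(ii)] If $N'\neq0$, there is a model $(b',t',(N''_i))$ with $b'>b$ and $\det(b')=\det(b)$.
\end{itemize}
\end{prop}
\begin{proof}
The sequence $(N'_i)$ is tame by Lemma \ref{linear:l}, so it converges by Proposition \ref{tame:p}. Write $P_i\coloneqq\sigma^{t'_i}(\tilde A_i)$, $Q_i\coloneqq U_b(N'_i)$, and $\rho_i\coloneqq q^{-s_i}$. Let $g_i$ be as in (M1) and let $w_i$ be given by Lemma \ref{shift:l} for $(N'_i,s_i)$. The matrix
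$$\gamma_i\coloneqq\sigma^{s_i}(g_iw_i^{-1})\in\GL_h(B_{[\rho_i,q\rho_i]})$$
satisfies $P_i^{\gamma_i}=Q_i$ and $v_{\rho_i}(\gamma_i^{\pm1})\geq v_1(g_i^{\pm1})$. By \eqref{uniform:eq} and Lemma \ref{comparison:l}, it extends to $[\rho_i,q]$ and there is an integer $C\geq0$ such that, for almost all $i$,
\begin{equation}\label{gamma:eq}
P_i^{\gamma_i}=Q_i\qquad\text{and}\qquad v_r(\gamma_i^{\pm1})\geq-C\quad\text{for all }r\in[\rho_i,q].
\end{equation}

\spa

In order to pass to the ultrapower, we replace $\gamma_i$ by a matrix with bounded denominators. Choose a matrix over $B$ which differs from $\gamma_i$ by a matrix with $v_r\geq q^{s_i}$ on $[\rho_i,q]$. Let $\gamma'_i$ be obtained from it by discarding, in each entry, the terms $[a_n]p^n$ with $n<-C$. A discarded term satisfies $n+\rho_iv(a_n)\geq-C$. Therefore, for $r\geq1$,
$$n+rv(a_n)\geq n+q^{s_i}(-C-n)\geq q^{s_i}-C-1.$$
We obtain
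$$v_0(\gamma'_i)\geq-C,\qquad v_q(\gamma'_i)\geq-C,\qquad v_r(\gamma_i-\gamma'_i)\geq q^{s_i}-C-1\quad\text{for }r\in[1,q].$$
We define in the same way an approximation $\gamma''_i$ of $\gamma_i^{-1}$. There is then a constant $C'$ such that the matrices
\begin{equation}\label{errors:eq}
P_i\sigma(\gamma'_i)-\gamma'_iQ_i\qquad\text{and}\qquad\gamma'_i\gamma''_i-1
\end{equation}
have $v_0\geq-C'$ and $v_1\geq q^{s_i}-C'$.

\spa

We now apply $\sigma^{-t'_i}$ and take classes in $W(\bOm)\ip$. The sequence $(P_i)$ gives $\tilde\bA$. Since $v_0(N'_i-N')\to\infty$, the sequence $(Q_i)$ gives $U_b(\iota_{t'}(N'))$. By the bound on $v_q$, the matrices obtained from $(\gamma'_i)$ and $(\gamma''_i)$ have coefficients in $\bO_{\fp_{t'}}$. The $n$-th coefficient $(a_i)$ of an entry of a matrix obtained from \eqref{errors:eq} satisfies
$$q^{t_i}v(a_i)\geq1-(C'+n)q^{-s_i},$$
so it lies in $\fq_t$. Hence, over the valuation ring $V\coloneqq\bO_{\fp_{t'}}/\fq_t$, we get a matrix $\Gamma\in\GL_h(W(V)\ip)$ such that
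\begin{equation}\label{Gamma:eq}
\tilde\bA^\Gamma=U_b(\iota_{t'}(N')).
\end{equation}

\spa

The matrix $\Gamma\,u(\iota_{t'}(N'))\in\GL_h(W(V)\ip)$ transforms $\tilde\bA$ into $b$. By (M2), the generic fibre of $\bA$ over $V$ is defined over $\Omega_{\fq_t}$, and the residue field of $V\cap\Omega_{\fq_t}$ is $\Omega_{\fp_{t'}}$. By Proposition \ref{descent:p}(a), the prime $\fp_{t'}$ is good. We then reduce \eqref{Gamma:eq} modulo $\fp_{t'}$ and we endow $K\coloneqq\kappa(\fp_{t'})$ with the valuation $v^{t'}$. For this valuation we have $v_q(\Gamma^{\pm1})\geq-C$, so $\Gamma$ and $\Gamma^{-1}$ are overconvergent. Proposition \ref{descent:p}(b), applied to the subfield $K_0\subseteq K$ of Lemma \ref{residue:l}, shows that $\fq_{t'}$ is good. This proves (i).

\spa

For (ii), we first note that the slopes of $\calE(U_b(N'))$ are integers. Indeed, they can be computed after extending scalars along $\iota_{t'}$ to the completion of $K$. There, by \eqref{Gamma:eq}, the associated $\sigma$-module over the extended Robba ring is the $m$-th iterate of a $\varphi$-module of rank $h$. The classification recalled in \S\ref{bundles:s} also holds for $\varphi$. Thus the slopes of this $\varphi$-module have denominator at most $h$, and iterating multiplies them by $m=h!$.

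\spa

It follows that $U_b(N')^\delta=b'$ for some type $b'$ and some $\delta\in\GL_h(B_{[1,q]})$. By Lemma \ref{jump:l}, we have $b'>b$ and $\det(b')=\det(b)$. The sequence $(Q_i^\delta)$ is tame and converges to $b'$. By Proposition \ref{slice:p}, there are $g'_i\to1$ and a tame sequence $N''_i\to0$ in $S_{b'}$ such that
$$P_i^{\gamma_i\delta g'_i}=Q_i^{\delta g'_i}=U_{b'}(N''_i).$$
The triple $(b',t',(N''_i))$ satisfies (M1) by \eqref{gamma:eq} and (M2) by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:t}]
We keep the notation of \S\ref{setup:s}. Given a type $b$, there are only finitely many types $b'>b$ with the same determinant, because their exponents are bounded below and have fixed sum. Thanks to Proposition \ref{start:p}, we can therefore choose a model $(b,t,(N_i))$ such that no model has a larger type with the same determinant.

\spa

We claim that $N_i=0$ for almost all $i$. If not, let $s_i$ be the largest integer such that $\|b^{-s_i}N_ib^{s_i}\|\leq1$. Since $N_i\to0$, we have $s_i\to+\infty$. The maximality of $s_i$ gives $\|b^{-s_i}N_ib^{s_i}\|>p^{\lambda_1-\lambda_h}$. Thus the limit $N'$ in Proposition \ref{step:p} is nonzero, and part (ii) of that proposition contradicts our choice of model.

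\spa

By the claim, Proposition \ref{step:p}(i) applies to every sequence $s_i\to+\infty$. Let $\bar A_i\in\Mat_h(W(k))$ be the special fibre of $A_i$, viewed as a matrix over $W(\calO)$. All the coefficients of $A_i-\bar A_i$ have positive valuation. We choose $t'_i\geq\max(i,t_i+i)$ so large that the first $i$ coefficients $a$ of each entry of $A_i-\bar A_i$ satisfy $q^{t'_i}v(a)\geq1$. Then $\fq_{t'}$ is good and $\Omega_{\fq_{t'}}=k$. Moreover, the fibre of $\bA$ at $\fq_{t'}$ is the base change of the crystal $\bar\bA$ defined by $(\bar A_i)$ over the ultrapower of $k$.

\spa

Using (C1), we deduce that $\bar\bA$ is isomorphic, over the ultrapower of $k$, to a crystal $A'$ with entries in $W(k)$. Let $\nu$ be the integer attached to $A'$ by (C2). Reducing the isomorphism modulo $p^\nu$, we see that for almost all $i$ the crystal $\bar A_i$ is isomorphic to one which is congruent to $A'$ modulo $p^\nu$. Hence $\bar A_i\simeq A'$ for almost all $i$. This contradicts the assumption that the $\bar A_i$ are pairwise non-isomorphic.
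\end{proof}

We can now prove the results of the introduction. From here on, $\Omega$ need not be complete.

\begin{theo}\label{BT:t}
Let $\calG$ be a $p$-divisible group over $\calO$ and let $X$ be a $p$-divisible group over $\Omega$. The $p$-divisible groups $\calG'$ isogenous to $\calG$ with $\calG'_\Omega\simeq X$ have finitely many special fibres up to isomorphism. In particular, this holds for the groups $\calG/\overline{\calH}$ with $\calH\subseteq\calG_\Omega$ finite étale.
\end{theo}
\begin{proof}
If some such $\calG'$ exists, we may assume that $\calG$ is one of them. The Dieudonné module of a $p$-divisible group over the perfect local ring $\calO$ is a crystal in the sense of Notation \ref{crystal:n}. Its formation commutes with base change and sends isogenies to isogenies. Over $k$ it determines the group, so the first assertion follows from Theorem \ref{main:t}. For the second one, $\calG_\Omega$ is the product of its connected part and of a power of $\Q_p/\Z_p$, and an étale subgroup $\calH$ lies in the second factor. Thus $\calG_\Omega/\calH\simeq\calG_\Omega$.
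\end{proof}

\begin{theo}\label{criterion:t}
Let $\calG$ be a $p$-divisible group over $\calO$. The $p$-divisible groups isogenous to $\calG$ have finitely many special fibres up to isomorphism if and only if the local-local part of $\calG_\Omega$, or its dual, has dimension at most $1$.
\end{theo}
\begin{proof}
Over $\Omega$, a $p$-divisible group is the product of its multiplicative, local-local, and étale parts, and connected $p$-divisible groups of dimension $1$ are classified by their height. Hence, if the condition holds, every group isogenous to $\calG_\Omega$ is isomorphic to it and Theorem \ref{BT:t} applies.

\spa

Suppose that the condition fails. Up to isogeny, the local-local part either has at least two simple factors, or it is simple of dimension $d\geq2$ and codimension $d'\geq2$. In the second case it is isogenous to the group whose Dieudonné module has generators $x_n$, for $n\geq0$, and relations $Fx_n=x_{n+d}$, $Vx_n=x_{n+d'}$. This group has $a$-number $\min(d,d')\geq2$. In both cases, after replacing $\calG$ by an isogenous group, we may assume that $\calG_\Omega$ contains $\alpha_p^2$. By flatness, the closure of this subgroup is killed by Frobenius and Verschiebung, so it is isomorphic to $\alpha_p^2$ over $\calO$ \cite[\S 2]{deJ93}. Each $x\in\mathbb{P}^1(k)$ then defines a subgroup $\calH_x\subseteq\calG$ of order $p$, and the special fibres of the $\calH_x$ are pairwise distinct.

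\spa

For a $p$-divisible group $X_0$ over $k$, the $\Z_p$-module $\Hom(\calG_k,X_0)$ is finitely generated, and the kernel of an isogeny $\calG_k\to X_0$ of degree $p$ only depends on its class modulo $p$. Thus $(\calG/\calH_x)_k\simeq X_0$ for only finitely many $x$. Since $\mathbb{P}^1(k)$ is infinite, there are infinitely many special fibres.
\end{proof}

\begin{theo}\label{abelian:t}
Let $K$ be a local field of characteristic $p$ and let $Y$ be an abelian variety over $\overline{K}$ of dimension $g$ and $p$-rank $f$.
\begin{itemize}
\item[(i)] If $f\geq g-1$, the groups $\mathrm{red}(Y')[p^\infty]$ with $Y'$ isogenous to $Y$ fall into finitely many isomorphism classes. If $Y$ has good reduction, the converse holds.
\item[(ii)] For any $f$, finiteness holds when $Y'$ runs through the targets of the separable isogenies with source $Y$.
\end{itemize}
\end{theo}
\begin{proof}
We take $\Omega=\overline{K}$. Let $\mathcal{B}_Y$ be the abelian quotient of the Raynaud extension of $Y$ \cite[Ch. II--III]{FC90}. It is an abelian scheme over $\calO$ with special fibre $\mathrm{red}(Y)$, and an isogeny $Y\to Y'$ induces an isogeny $\mathcal{B}_Y\to\mathcal{B}_{Y'}$. The group $Y[p^\infty]$ has a filtration whose graded pieces are a multiplicative group, $\mathcal{B}_Y[p^\infty]_\Omega$, and an étale group. In particular, $Y[p^\infty]$ and $\mathcal{B}_Y[p^\infty]_\Omega$ have the same local-local part. Hence, if $Y'$ is isogenous to $Y$ and $Y'[p^\infty]\simeq Y[p^\infty]$, then $\mathcal{B}_{Y'}[p^\infty]_\Omega\simeq\mathcal{B}_Y[p^\infty]_\Omega$. As in the two previous proofs, the condition $Y'[p^\infty]\simeq Y[p^\infty]$ holds when $f\geq g-1$ or when there is a separable isogeny $Y\to Y'$. The finiteness assertions now follow from Theorem \ref{BT:t}.

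\spa

The local-local part of $Y[p^\infty]$ and its dual both have dimension $g-f$. If $Y$ has good reduction, then $\mathcal{B}_Y$ is a model of $Y$, and every group isogenous to $\mathcal{B}_Y[p^\infty]$ is of the form $\mathcal{B}_{Y'}[p^\infty]$. The converse in (i) then follows from Theorem \ref{criterion:t}.
\end{proof}

\begin{rema}
Only finitely many supersingular abelian varieties over $k$ have a given $p$-divisible group. Therefore, when $\mathrm{red}(Y)$ is supersingular, the finiteness assertions of Theorem \ref{abelian:t} hold for the abelian varieties $\mathrm{red}(Y')$ themselves. For $Y$ ordinary, this is the situation of \cite{Bha26}. Note also that the assumption on the residue field cannot be removed. Over a larger residue field, take a generically ordinary deformation of a member of the Moret-Bailly family with transcendental parameter. Its Frobenius twists are isogenous and generically ordinary, but they have infinitely many special fibres.
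\end{rema}

\end{document}
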